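\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tcolorbox}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\wind}{\mathsf{wind}}
\newcommand{\EAP}{\textsc{Enclosing-All-Points}\xspace}

\title{\LARGE Enclosing Points with Heaviest Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points and obstacles in the plane, we want to cut off all the points from infinity with as few obstacles as possible.
Chan, He and Xue (SoCG 2024) obtained approximation ratios $O(1)$ for similarly-sized fat pseudo-disks, $O(\log n)$ for disks, $O(\alpha(n)\log n)$ for segments, and $O(\frac{\lambda_{s+2}(n)}{n}\log n)$ for curves that pairwise meet at most $s=O(1)$ times.
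We give simpler proofs of all four results.
In each case we weigh a curve by its total winding number around the points and pick a heaviest curve.
The constant ratio then comes from one minimum vertex cut, and the other three come from greedy set cover.
No linear program, randomized rounding, planarization or planar duality is needed.
\end{abstract}

\section{Introduction}

Obstacles in the plane can be used to build barriers, and it is natural to ask for the cheapest barrier that protects a given set of locations.
A set of compact obstacles \emph{encloses} a point $x$ if $x$ belongs to a bounded component of the complement of their union.
Chan, He and Xue~\cite{CHX} introduced the following problem.

\begin{tcolorbox}[colback=gray!5!white,colframe=gray!75!black]
\EAP \\
\textbf{Input:} Points $X$ and obstacles $\cO$ in $\R^2$, with $|X|+|\cO|=n$. \\
\textbf{Output:} As few obstacles of $\cO$ as possible that together enclose every point of $X$.
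\end{tcolorbox}

They developed two frameworks for approximating it.
We reprove the guarantees of both, including the extensions in their appendices, by short deterministic arguments.
The only non-elementary geometric results we use are the classical bounds on the size of one face of an arrangement, which~\cite{CHX} also uses.

\paragraph{Approach based on heaviest connectors and vertex cut.}
Theorem~\ref{thm-fat} gives a constant ratio for similarly-sized fat pseudo-disks, such as unit disks and unit squares.
As in~\cite{CHX}, we sparsify the obstacles and then compute a cut, but both steps become shorter.
To sparsify, we keep one heaviest connection from each grid point to each nearby grid point.
Substituting these connections into a closed curve never lowers a winding number, and this replaces the homotopy and exchange arguments of~\cite{CHX}.
The sparse instance is then solved by a vertex cut among the obstacles and the holes between them.
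There is no need to draw the intersection graph, planarize it and pass to the dual.

\paragraph{Approach based on greedy covering.}
Theorem~\ref{thm-greedy} gives the ratios for segments, disks and curves.
The proof in~\cite{CHX} solves a circulation LP, decomposes the solution into cycles, unwinds these into simple cycles, rounds randomly, and derandomizes.
We instead compute a heaviest closed curve with $k$ pieces for every $k$, take the one that encloses the most new points per piece, and repeat.
The algorithm never looks at self-intersections.
They appear only in the analysis, in one induction that covers all three kinds of obstacles.

\subsection{Related work}

\paragraph{Enclosing points.}
The closest work is~\cite{CHX}, and we know of no other proof of its results.
Besides the two-step plan above, we take several ideas from it.
These are counting subarcs of obstacles, using winding numbers, and comparing with the outer boundary of an optimal solution.
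The two triangles in Observation~\ref{obs-dominate} come from its Appendix~A.
Splitting a cycle at a self-intersection and treating cycles of length two separately, as in Lemma~\ref{lem-weight}, come from its Section~4 and Appendix~B.

\paragraph{Point separation.}
Two given points can be separated optimally in polynomial time~\cite{ACGK,CG,SN}, and splitting cycles at self-intersections already occurs in~\cite{ACGK}.
Kumar et al.~\cite{KLSSX} extend this to any fixed number of pairs of points.
Gibson et al.~\cite{GKPVV} approximate the number of disks needed to separate all pairs.

\paragraph{Curves that enclose weight.}
Park and Phillips~\cite{PP} find minimum-quotient cuts in planar graphs using edge weights whose sum along a cycle measures what the cycle encloses.
Our search for a good cycle uses the same device.
Biedl et al.~\cite{BCFLR} also use winding numbers to account for non-simple curves in a dynamic program.
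The final charging argument is the usual one for greedy set cover~\cite{Chv}.

\section{Preliminaries}

An obstacle that contains a point of $X$ belongs to no feasible solution, so we discard all such obstacles.
We assume that the remaining ones enclose $X\neq\emptyset$, and write $\opt(X,\cO)$ for the optimum.
As usual, we assume that the obstacles are given so that their arrangement, and their intersections with lines, can be computed in polynomial time.

\paragraph{Winding numbers and weights.}
Let $\gamma$ be a curve, not necessarily closed, that avoids a point $x$.
Let $\wind(x,\gamma)$ be the net counterclockwise angle that $\gamma$ sweeps around $x$, divided by $2\pi$.
It adds under concatenation and changes sign under reversal.
We also use the following standard facts.
\begin{enumerate}[(W1)]
\item If $\gamma$ is closed and $\wind(x,\gamma)\neq 0$, then $\gamma$ encloses $x$.
If $\gamma$ is simple and closed, then $\wind(\cdot,\gamma)$ is $0$ outside $\gamma$ and is constant, equal to $1$ or $-1$, inside.
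\item Inside a convex set that avoids $x$, the value $\wind(x,\gamma)$ depends only on the endpoints of $\gamma$.
\end{enumerate}
The \emph{weight} of $\gamma$ with respect to $Y\subseteq X$ is $W_Y(\gamma)=\sum_{x\in Y}\wind(x,\gamma)$.
An implementation can replace angles by signed crossings with a fixed generic ray from each point.
This makes all weights integers, and it affects neither the weight of a closed curve nor the comparison of two curves with the same endpoints.

\paragraph{The outer face.}
We represent each obstacle by simple arcs.
An obstacle that is an arc represents itself; for any other obstacle we cut its boundary curve into three arcs.
The \emph{arrangement} of a set of obstacles is the plane graph formed by their arcs.
Let $\beta(m)$ be the maximum number of edges incident to the outer face in an arrangement of $m$ obstacles of the type under consideration.
It is known that
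\begin{equation}\label{eq-beta}
\beta(m)=
\begin{cases}
O(m\,\alpha(m)) & \text{for segments~\cite{PSS},}\\
O(m) & \text{for disks~\cite{KLPS},}\\
O(\lambda_{s+2}(m)) & \text{for simple curves pairwise meeting at most $s=O(1)$ times~\cite{GSS}.}
\end{cases}
\end{equation}
Here $\alpha$ is the inverse Ackermann function, and $\lambda_t(m)$ is the maximum length of a Davenport--Schinzel sequence of order $t$ on $m$ symbols.

\begin{observation}\label{obs-boundary}
If $\cO^*$ encloses $X$, then its arrangement contains directed cycles $B_1,\dots,B_t$, with at most $\beta(|\cO^*|)$ edges in total, such that $\sum_i \wind(x,B_i)=1$ for all $x\in X$.
\end{observation}
\begin{proof}
Take the edges that separate a bounded face from the outer face, and direct them with the bounded face on the left.
Around each vertex they are alternately incoming and outgoing, so they decompose into directed cycles $B_i$.
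The sum $\sum_i\wind(\cdot,B_i)$ is $0$ in the outer face, rises by $1$ when we step into a bounded face, and does not change between bounded faces.
Every point of $X$ lies in a bounded face.
\end{proof}

\paragraph{Pseudo-disks.}
As in~\cite{CHX}, \emph{similarly-sized fat pseudo-disks} are convex obstacles, each lying between two concentric disks of constant radii $r^-$ and $r^+$, whose boundaries pairwise meet at most twice.
We allow two boundaries to meet in two connected pieces rather than two points, so axis-parallel unit squares qualify even when their sides overlap.
The next property is standard.

\begin{observation}\label{obs-cross}
Let $O$ and $P$ be two such pseudo-disks.
If a segment $ab\subseteq O$ meets a segment $cd\subseteq P$, then one of $a,b,c,d$ lies in $O\cap P$.
\end{observation}
\begin{proof}
Otherwise $a,b\notin P$ and $c,d\notin O$, so the segments cross properly at some point $v$.
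After moving the endpoints slightly into the interiors of their obstacles, we may assume that $v$ is interior to both $O$ and $P$.
Seen from $v$, the set $O$ reaches farther than $P$ towards $a$ and $b$, and less far towards $c$ and $d$.
These directions alternate, so by continuity the boundaries meet in each of the four open wedges between them.
They thus meet in at least four pieces, a contradiction.
\end{proof}

\section{Approach based on heaviest connectors and vertex cut}

In this section $\cO$ is a set of similarly-sized fat pseudo-disks, and weights are taken with respect to $X$.

\subsection{Sparsification step}

Lay down a square grid of spacing $r^-$.
Every obstacle contains a grid point; fix one and call it the \emph{hub} of the obstacle.
Hubs of intersecting obstacles are within distance $4r^+$.
Let $\kappa=O(1)$ be the number of grid points within that distance of a given one, itself included.

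A \emph{connector} from a hub $z$ to a hub $z'\neq z$ is a two-segment path $zoz'$, where $o\in O\cap O'$ for some obstacles $O$ and $O'$ with hubs $z$ and $z'$.
It lies in $O\cup O'$.
By (W2), moving $o$ within $O\cap O'$ changes no winding number around $X$.
So we can find a heaviest connector from $z$ to $z'$ by trying all pairs $(O,O')$.
For each ordered pair of hubs that has a connector, choose a heaviest one and keep its two obstacles.
Let $\cO'$ be the set of kept obstacles.

The point of this choice is that a connector that is best in total is also best for every single point.

\begin{observation}\label{obs-dominate}
Let $\gamma$ and $\delta$ be connectors from $z$ to $z'$ with $W_X(\gamma)\geq W_X(\delta)$.
Then $\wind(x,\gamma)\geq\wind(x,\delta)$ for every $x\in X$.
\end{observation}
\begin{proof}
Let $\gamma=zoz'$ come from $(O,O')$ and let $\delta=zpz'$ come from $(P,P')$.
The closed quadrilateral $Q=zoz'p$ satisfies $\wind(x,Q)=\wind(x,\gamma)-\wind(x,\delta)$.
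So it is enough to show that $\wind(\cdot,Q)$ does not take both signs on $X$.
If $Q$ is simple, this is (W1).

Otherwise two opposite sides of $Q$ meet; by symmetry, say $zo\subseteq O$ meets $z'p\subseteq P'$ at $v$.
Then $Q$ splits at $v$ into the triangles $zvp$ and $voz'$.
By Observation~\ref{obs-cross}, one of $z,p,o,z'$ lies in $O\cap P'$, as does $v$.
The triangle having this corner lies entirely in $O$ or entirely in $P'$, so it has winding number $0$ around all of $X$.
The winding number of the other triangle does not take both signs.
\end{proof}

\begin{lemma}\label{lem-sparse}
Each obstacle of $\cO'$ meets at most $2\kappa^2$ obstacles of $\cO'$, itself included, and $\opt(X,\cO')\leq 2\kappa\cdot\opt(X,\cO)$.
\end{lemma}
\begin{proof}
Each hub has at most $2\kappa$ kept obstacles, which gives the first claim.
Let $\cO^*$ be optimal for $\cO$, and let $\cS$ consist of the kept obstacles that share a hub with a member of $\cO^*$.
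Then $|\cS|\leq 2\kappa|\cO^*|$, and it remains to show that $\cS$ encloses each $x\in X$.

By Observation~\ref{obs-boundary}, the arrangement of $\cO^*$ has a cycle $B$ with $\wind(x,B)>0$.
Say its $i$-th edge runs from $p_{i-1}$ to $p_i$ within an obstacle of $\cO^*$ with hub $z_i$, where indices are cyclic.
Applying (W2) to each edge and regrouping,
\[
0<\wind(x,B)=\sum_i\wind(x,\,p_{i-1}z_ip_i)=\sum_i\wind(x,\,z_ip_iz_{i+1}).
\]
Terms with $z_i=z_{i+1}$ vanish.
Every other path $z_ip_iz_{i+1}$ is a connector, and by Observation~\ref{obs-dominate} its term does not decrease when we replace it by the chosen connector from $z_i$ to $z_{i+1}$.
These chosen connectors form a closed curve in the union of $\cS$ with positive winding number around $x$.
Hence $\cS$ encloses $x$.
\end{proof}

\subsection{Approximation for bounded degree via vertex cut}

The second step does not depend on the shape of the obstacles.

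\begin{lemma}\label{lem-cut}
If the obstacles are connected and each meets at most $d$ obstacles, itself included, then a $d$-approximate solution can be found in polynomial time.
\end{lemma}
\begin{proof}
Call the components of the complement of the union of all obstacles \emph{holes}.
Let $H$ be the graph whose nodes are the obstacles and the holes, two nodes being adjacent when their union is connected.
As for any finite family of connected sets, a set of nodes induces a connected subgraph exactly when its union is connected.
A \emph{cut} is a set $\cS$ of obstacles such that $H-\cS$ has no path from a hole containing a point of $X$ to the unbounded hole.
We return a minimum cut, found by maximum flow with node capacity $1$ on obstacles and $\infty$ on holes.

Every cut $\cS$ encloses $X$.
Indeed, suppose that a curve from some $x\in X$ to the unbounded hole avoids the obstacles of $\cS$.
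The nodes that it meets lie in $H-\cS$ and have a connected union, so $\cS$ is not a cut.

Conversely, let $\cO^*$ be optimal, and let $\cS^*$ consist of the at most $d|\cO^*|$ obstacles that meet a member of $\cO^*$.
Suppose that $H-\cS^*$ has a path from the hole of some $x\in X$ to the unbounded hole.
The union of its nodes is connected, is unbounded, contains $x$, and misses every obstacle of $\cO^*$.
This is impossible, so $\cS^*$ is a cut.
\end{proof}

Applying Lemma~\ref{lem-cut} to $\cO'$ with $d=2\kappa^2$, and using Lemma~\ref{lem-sparse}, we get ratio $4\kappa^3$.

\begin{theorem}\label{thm-fat}
For similarly-sized fat pseudo-disks, including unit disks and unit squares, \EAP can be approximated within a factor of $O(1)$ in deterministic polynomial time.
\end{theorem}

\section{Approach based on greedy covering}

Now let $\cO$ consist of segments, disks, or simple curves.
Let $s\geq 1$ be a constant such that any two of their arcs have at most $s$ common points.\footnote{Overlapping collinear segments may also be allowed. The bound $s$ is used only to estimate $w_2$ in Lemma~\ref{lem-weight}, and $w_2=0$ for segments.}
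Let $N=O(n^2)$ be the number of edges in the arrangement of $\cO$.

A \emph{link} is a directed piece of one arc that starts and ends at vertices of this arrangement.
It may pass through many vertices, or consist of a single one.
A \emph{$k$-cycle} is a closed curve made of $k$ links.
It may cross or retrace itself, and it uses at most $k$ obstacles.

\paragraph{The algorithm.}
Start with $Y=X$ and repeat the following round until $Y$ is empty.
\begin{enumerate}
\item For $k=2,\dots,N$, find a $k$-cycle $C_k$ of maximum weight $w_k=W_Y(C_k)$.
Let $g_k$ be the number of points of $Y$ enclosed by the obstacles that $C_k$ uses.
\item Choose $k$ to maximize $g_k/k$.
Add the obstacles of $C_k$ to the solution, and delete the $g_k$ enclosed points from $Y$.
\end{enumerate}
Since weights add over links, Step~1 asks for a heaviest closed walk with $k$ edges in a weighted digraph of polynomial size.
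The Bellman--Ford recurrence, run for $k$ steps from each starting vertex, finds one.

\paragraph{Heavy cycles enclose many points.}
Fix a round, and let $\rho=\max_k g_k/k$.
The weight $w_k$ can exceed $g_k$, because $C_k$ may wind around a point many times.
The next lemma shows that this costs only a constant factor, provided that we compare with the best $k$.

\begin{lemma}\label{lem-weight}
Let $c=3(2s+1)$.
Then $w_2\leq 2s\rho$, and $w_k\leq c\rho\,(k-2)$ for $3\leq k\leq N$.
\end{lemma}
\begin{proof}
By (W1), a simple closed curve contained in $C_k$ has weight at most $g_k\leq\rho k$.

If the two links of $C_2$ lie on the same arc, then one retraces the other and $w_2=0$.
Otherwise they have at most $s$ common points, including their ends.
Splitting $C_2$ repeatedly at points visited twice then leaves at most $s$ simple closed curves.
Thus $w_2\leq 2s\rho$.

For $k\geq 3$ we use induction.
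Let $e_1,\dots,e_k$ be the links of $C_k$, with cyclic indices.

Suppose first that two non-consecutive links meet.
Then they share a vertex, and splitting $C_k$ there gives a $k'$-cycle and a $k''$-cycle with $3\leq k',k''<k$ and $k'+k''=k+2$.
Hence
\[
w_k\leq w_{k'}+w_{k''}\leq c\rho\,(k'-2)+c\rho\,(k''-2)=c\rho\,(k-2).
\]

Suppose now that only consecutive links meet.
For $i=1,\dots,k$ in turn, let $v$ be the first point of $e_i$ that lies on $e_{i+1}$; it is a vertex.
Remove the part of $e_i$ after $v$ and the part of $e_{i+1}$ before $v$.
The removed parts form a $2$-cycle, of weight at most $w_2$.
At the end, consecutive links share only their common endpoint, so what remains is a simple closed curve or a point.
(If a link is a point, then its two neighbors meet there, which forces $k=3$ and all three links to be that point.)
Therefore
\[
w_k\leq \rho k+k\cdot 2s\rho=(2s+1)\rho k\leq c\rho\,(k-2). \qedhere
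\]
\end{proof}

\paragraph{Bounding the size of the solution.}
Let $m=\opt(X,\cO)$, and apply Observation~\ref{obs-boundary} to an optimal solution.
Every edge of its arrangement is a link.
So each $B_i$ is a $k_i$-cycle with $2\leq k_i\leq N$, and $\sum_i k_i\leq\beta(m)$.
By Lemma~\ref{lem-weight}, in every round
\[
|Y|=\sum_i W_Y(B_i)\leq\sum_i w_{k_i}\leq c\rho\sum_i k_i\leq c\rho\,\beta(m).
\]
In particular $\rho>0$, so there are at most $|X|$ rounds.
A round that deletes $g$ points adds at most
\[
\frac{g}{\rho}\;\leq\; c\,\beta(m)\,\frac{g}{|Y|}\;\leq\; c\,\beta(m)\left(\frac{1}{|Y|}+\frac{1}{|Y|-1}+\dots+\frac{1}{|Y|-g+1}\right)
\]
obstacles.
Summing over the rounds, the solution has size at most $c\,\beta(m)(1+\ln|X|)$, so the ratio is $O(\frac{\beta(m)}{m}\log n)$.
It remains to insert~\eqref{eq-beta} and use $m\leq n$.
For curves, note that $\lambda_{s+2}$ is superadditive, so $\lambda_{s+2}(m)/m\leq 2\lambda_{s+2}(n)/n$.

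\begin{theorem}\label{thm-greedy}
In deterministic polynomial time, \EAP can be approximated within a factor of
\begin{enumerate}[(i)]
\item $O(\alpha(n)\log n)$ for segments;
\item $O(\log n)$ for disks;
\item $O\big(\frac{\lambda_{s+2}(n)}{n}\log n\big)$ for curves that pairwise meet at most $s=O(1)$ times.
\end{enumerate}
\end{theorem}

\end{document}
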